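\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newcommand{\PSL}{\mathrm{PSL}}\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PSU}{\mathrm{PSU}}\newcommand{\PGammaL}{\mathrm{P\Gamma L}}
\newcommand{\Alt}{\mathrm{Alt}}\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Aut}{\mathrm{Aut}}\newcommand{\Syl}{\mathrm{Syl}}
\newcommand{\Fix}{\mathrm{Fix}}\newcommand{\Fi}{\mathrm{Fi}}
\newcommand{\McL}{\mathrm{McL}}\newcommand{\M}{\mathrm{M}}
\newcommand{\J}{\mathrm{J}}\newcommand{\Q}{\mathrm{Q}}
\newcommand{\Ree}{{}^2\mathrm{G}_2}\newcommand{\Sz}{{}^2\mathrm{B}_2}
\newcommand{\Tits}{{}^2\mathrm{F}_4(2)'}
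\newcommand{\I}{\mathcal I}\newcommand{\D}{\mathcal D}
\newcommand{\ov}{\overline}

\begin{document}
\title{Strongly $p$-embedded subgroups and the fixed points of involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $p$ be a prime and $G$ a finite group. A proper subgroup $H$ of $G$ is \emph{strongly $p$-embedded} if $p$ divides $|H|$ but does not divide $|H\cap H^g|$ for any $g\in G\setminus H$. For $p=2$ the groups with such a subgroup were found by Bender \cite{Bender} and Suzuki \cite{Suzuki}. From now on $p$ is odd. The groups of $p$-rank at least $2$ with a strongly $p$-embedded subgroup can then be listed by appealing to the classification of the finite simple groups. However, these subgroups occur within the programme to revise that classification \cite{MSS,PPSS}. So one wants theorems about them which do not use the classification and which assume as little as possible about the sections of $G$.

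The \emph{known} simple groups are those which appear in the statement of the classification. A \emph{$\mathcal K$-group} is a group all of whose simple sections are known, and a group is \emph{$\mathcal K$-proper} if each of its proper subgroups is a $\mathcal K$-group. The closest earlier result is due to Parker and Stroth \cite[Theorem 1.3]{PS}. They suppose that $m_p(C_H(t))\ge2$ for all involutions $t\in H$, and also that
\begin{enumerate}
\item[(a)] $O_{p'}(H)=1$;
\item[(b)] $H$ meets each non-trivial normal subgroup of $G$ in a group of even order; and
\item[(c)] $G$ is $\mathcal K$-proper.
\end{enumerate}
They conclude that $F^*(G)$ is a unitary group or a Ree group. Their proof uses (c) for $H$ and for the $2$-local subgroups of $G$, and the hypothesis on $2$-local subgroups is retained in the sequel \cite{PS2}. We replace (a) and (b) by two weaker conditions which are plainly necessary, and (c) by a condition on one composition factor of each involution centralizer.

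\begin{theorem}\label{main}
Let $p$ be an odd prime, $G$ a finite group with $O_{p'}(G)=1$, and $H$ a strongly $p$-embedded subgroup of $G$ of even order. Suppose that, for each involution $t\in H$,
\begin{enumerate}
\item $m_p(C_H(t))\ge2$; and
\item if $C_G(t)\not\le H$, then the simple group $F^*(C_G(t)/O_{p'}(C_G(t)))$ is known.
\end{enumerate}
Then, for some $n\ge2$, either $F^*(G)\cong\PSU_3(p^n)$, or $p=3$ and $F^*(G)\cong\Ree(3^{2n-1})$. Moreover $p$ does not divide $|G:F^*(G)|$, and $H$ is the normalizer of a Sylow $p$-subgroup. Conversely, all such pairs $(G,H)$ satisfy the hypotheses.
\end{theorem}

The group in (ii) is automatically simple by Lemma~\ref{basic}. Nothing is assumed about the composition factors of $H$ or of $O_{p'}(C_G(t))$, or about the other $2$-local subgroups. The examples $\SL_2(p^2)$ and $\PSL_2(27)$ show that neither $O_{p'}(G)=1$ nor the parity of $|H|$ can be omitted. Condition (a) and the rank hypothesis imply $O_{p'}(G)=1$, so Theorem~\ref{main} contains Theorems 1.1, 1.2 and 1.3 of \cite{PS}.

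Hypothesis (ii) only concerns smaller groups which themselves have a strongly $p$-embedded subgroup. Hence the theorem can be used in an induction over such groups alone. This yields a statement which has no $\mathcal K$-group hypothesis.

\begin{corollary}\label{cor}
Let $p$ be an odd prime. Suppose that $G$ has least order subject to $O_{p'}(G)=1$, $m_p(G)\ge2$, $G$ having a strongly $p$-embedded subgroup $H$, and $F^*(G)$ not being a known simple group. Then either $|H|$ is odd, or $H$ contains an involution whose centralizer has cyclic, possibly trivial, Sylow $p$-subgroups.
\end{corollary}

The classification shows that (ii) is redundant and that, for simple $G$, it is enough to assume (i) for one involution. We have not been able to prove either of these statements without it.

We now outline the proof. In \cite{PS} the argument divides according to the structure of $F^*(H)$. We do not examine $F^*(H)$. Instead we let $G$ act on the cosets of $H$ and compare the fixed point sets of commuting involutions. Section~\ref{prel} contains the recognition theorems and the facts about known groups that we need. Two of the former, due to Gorenstein and Harada and to Harada, are not quoted in \cite{PS}; all of them are independent of the classification. In Sections~\ref{secbasic} and \ref{secinv} we set up the action of $C_G(t)$ on the fixed points of $t$. In Section~\ref{secmax} we show that, when this set of points is maximal, the kernel of the action has cyclic Sylow $2$-subgroups. Section~\ref{secnot} shows that in a counterexample the induced group always has socle $\PSL_2(q)$, and Section~\ref{secL2} eliminates this case. The results stated above are proved in Section~\ref{last}.

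Several ideas come from earlier work. Lemma~\ref{two} is essentially \cite[Lemma 4.4]{PS}. The device of showing that an involution lies in a component of its own centralizer, and the orbit count in Lemma~\ref{ree}, are taken from \cite[Section 6]{PS}. Lemma~\ref{tight} is a standard argument from Aschbacher's theory of tightly embedded subgroups \cite{AschComp}. Configurations like the one in Lemma~\ref{final} were studied by Mazurov \cite{Mazurov} and by Harris and Solomon \cite{HS}.

Notation is as in \cite{GLS3,PS}, and we number the results of \cite{PS} as in its arXiv version. In particular $O(X)=O_{2'}(X)$, and quaternion includes generalized quaternion. We count the fours group as dihedral. A subgroup \emph{covers} a section if its image contains that section. If $X$ acts on a set, $\Fix(x)$ is the set of fixed points of $x$, and $X_\Gamma$ and $X_{(\Gamma)}$ are the setwise and pointwise stabilizers of a subset $\Gamma$.

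\section{Preliminaries}\label{prel}

We start with the theorems which identify $F^*(G)$.

\begin{theorem}\label{rec}
Let $G$ be a finite group with $F^*(G)$ non-abelian simple. Each of the following conditions implies that $F^*(G)$ is known.
\begin{enumerate}
\item A subgroup of $G$ containing $F^*(G)$ has a strongly $2$-embedded subgroup.
\item $G$ has a normal set $\D$ of involutions which contains the product of any two distinct commuting members, and the commuting graph on $\D$ is disconnected.
\item For some involution $t$, $C_G(t)$ has a normal subgroup which contains $t$ and has quaternion Sylow $2$-subgroups.
\item $G$ has sectional $2$-rank at most $4$.
\item $G$ has an elementary abelian subgroup $A$ of order $8$ with $A\in\Syl_2(C_G(A))$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (i) see \cite{Bender}. In case (ii), $\langle\D\rangle$ has a strongly $2$-embedded subgroup by \cite{AschCond}, so (i) applies. Part (iii) is the Classical Involution Theorem \cite{AschClass}, in the form used in \cite[Theorem 2.2]{PS}. Part (iv) is the main theorem of \cite{GH}, together with the identification of the groups of Ree type completed in \cite{Bombieri}. Finally, (v) implies (iv) by \cite[Theorem 2]{Harada}.
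\end{proof}

\begin{theorem}[Glauberman]\label{glau}
Let $X$ be a finite group with $O(X)=1$.
\begin{enumerate}
\item If $Z(X)=1$, then each involution of $X$ commutes with a conjugate distinct from itself.
\item If $W\in\Syl_2(X)$, then $C_{\Aut(X)}(W)$ is soluble.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) is the $Z^*$-Theorem \cite{Glau1}. The group in (ii) has a normal $2$-complement by \cite{Glau2}, and so is soluble by the Odd Order Theorem.
\end{proof}

\begin{lemma}\label{2groups}
Let $S$ be a $2$-group.
\begin{enumerate}
\item If $S$ contains a self-centralizing fours group, then $S$ is dihedral or semidihedral.
\item If $T\unlhd S$ and no fours subgroup of $T$ is normal in $S$, then $T$ is cyclic, dihedral, semidihedral or quaternion.
\item If $P\times V$ acts on $S$, where $P$ has odd order, $V$ is a $2$-group and $[C_S(V),P]=1$, then $[S,P]=1$.
\end{enumerate}
\end{lemma}

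\begin{proof}
See \cite[III.14.23]{Huppert}, \cite[Lemma 1.4]{Berkovich} and \cite[Theorem 5.3.4]{Gorenstein}.
\end{proof}

For the rest of this section, $X$ is a group such that $L=F^*(X)$ is a known simple group and $m_p(X)\ge2$. We suppose that $X$ acts transitively on a set $\Delta$ and that the stabilizer $X_\alpha$ of a point is strongly $p$-embedded.

\begin{table}[ht]
\footnotesize
\begin{tabular}{ccccc}
$p$&$L$&$L_\alpha$&$|\Delta|$&$|\Fix(u)|$\\ \hline
any&$\PSL_2(q)$, $q=p^a$, $a\ge2$&Borel&$q+1$&$0,\ 2,\ \sqrt q+1$\\
any&$\PSU_3(q)$, $q=p^a$&Borel&$q^3+1$&$q+1$\\
$3$&$\Ree(q)'$, $q=3^{2a+1}\ge3$&Borel&$q^3+1$&$q+1$\\ \hline
$\ge5$&$\Alt(2p)$&$(\Sym(p)\wr2)\cap L$&$\frac12\binom{2p}{p}$&even, non-zero\\ \hline
$3$&$\PSL_3(4)$&$3^2{:}\Q_8$&$280$&$8;\ 10,\ 28$\\
$3$&$\M_{11}$&$3^2{:}\mathrm{SDih}(16)$&$55$&$7$\\
$5$&$\Sz(32)$&$25{:}4$&$325376$&$256$\\
$5$&$\Tits$&$5^2{:}(4*\SL_2(3))$&$14976$&$256,\ 32$\\
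$5$&$\McL$&$5^{1+2}{:}3{:}8$&$299376$&$336;\ 396$\\
$5$&$\Fi_{22}$&$\Omega_8^+(2){:}\Sym(3)$&$61776$&$6336,\ 656,\ 288;$\\
&&&&$1576,\ 216,\ 316$\\
$11$&$\J_4$&$11^{1+2}{:}(5\times2.\Sym(4))$&$271649045348352$&$8257536$\\ \hline
\end{tabular}
\medskip
\caption{Fixed points of involutions $u$. Numbers after a semicolon belong to outer involutions.}\label{tab}
\end{table}

\begin{proposition}\label{list}
The possibilities for $p$, $L$, $L_\alpha$, $|\Delta|$ and the number of fixed points of an involution of $X$ are given in Table~\ref{tab}. Furthermore the following hold.
\begin{enumerate}
\item $X/L$ is soluble and has a normal $2$-complement. It has order $p$ if $L$ is $\Ree(3)'$ or $\Sz(32)$, and is a $p'$-group otherwise. It is a $2$-group if $L\cong\PSL_3(4)$.
\item Unless $L$ is $\Alt(2p)$ or $\Fi_{22}$, $X_\alpha$ is $p$-closed and $|O_{p'}(X_\alpha)|\le2$.
\item No element of order at most $2$ fixes exactly one point.
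\end{enumerate}
\end{proposition}

\begin{proof}
The groups, the stabilizers, (i) and (ii) come from \cite[Theorems 7.6.1 and 7.6.2]{GLS3}; see also \cite[2.5, 2.7 and 2.11]{PS}. In each case the subgroup generated by the normalizers in $L$ of the non-trivial subgroups of a Sylow $p$-subgroup of $L$ is maximal, so the action is determined.

The first three rows describe the natural $2$-transitive actions. For $\Alt(2p)$, $\Delta$ is the set of partitions of $2p$ letters into two halves of size $p$. Every involution fixes such a partition, and $|\Delta|$ is even as $p$ is not a power of $2$. For the remaining groups we use \cite{Atlas}. We have $|\Fix(u)|=\sum|C_L(u)|/|C_{L_\alpha}(v)|$, where $v$ runs over representatives of the $L_\alpha$-classes in $u^L\cap X_\alpha$. This gives
\begin{gather*}
\PSL_3(4):\ \tfrac{64}{8},\ \tfrac{72}{72}+\tfrac{72}{8},\ \tfrac{60}{6},\ \tfrac{168}{6};\qquad
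\M_{11}:\ \tfrac{48}{16}+\tfrac{48}{12};\qquad \Sz(32):\ \tfrac{1024}{4};\\
\Tits:\ \tfrac{10240}{40},\ \tfrac{1536}{48};\qquad \McL:\ \tfrac{40320}{120},\ \tfrac{7920}{20};\qquad
\J_4:\ \tfrac{21799895040}{2640},\ \tfrac{1816657920}{220}.
\end{gather*}
For $\Fi_{22}$ the entries are the values of the permutation character $1+3080+13650+45045$ on the six classes of involutions in $\Aut(L)$. Part (iii) can be read from the table.
\end{proof}

We say that $X$ has \emph{Lie type} if it is in the first three rows of the table, and is \emph{exceptional} if it is in the last seven. The numbers $|\Delta|$ which occur for the given prime $p$ are called \emph{degrees}. The next two lemmas collect standard facts from \cite[Chapters 4, 5 and 6]{GLS3}.

\begin{lemma}\label{lie}
Suppose that $X$ has Lie type and $u\in X$ is an involution.
\begin{enumerate}
\item If $|\Fix(u)|=q_0+1>2$, then $O^{p'}(C_X(u))$ is $\SL_2(q_0)$ or $\PSL_2(q_0)$ with soluble quotient, and $C_X(u)$ induces a subgroup of $\PGammaL_2(q_0)$ on $\Fix(u)$. If $u\in L\cong\PSU_3(q)$, then $u\in O^{p'}(C_L(u))$.
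\item Let $L=\PSL_2(q)$. If $u\notin\PGL_2(q)$, then $u$ fixes $\sqrt q+1$ points and $C_L(u)\cong\PGL_2(\sqrt q)$. If $u\in\PGL_2(q)$, then $C_X(u)$ is a soluble $p'$-group and $u$ fixes at most two points. It fixes none just when $u\in L$ and $q\equiv3\pmod4$, or $u\notin L$ and $q\equiv1\pmod 4$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{covers}
Let $\widehat L$ be a perfect central extension of $L$ by a non-trivial $2$-group $Z$. Then one of the following holds.
\begin{enumerate}
\item $\widehat L\cong\SL_2(q)$.
\item $L\cong\Alt(2p)$ and $|Z|=2$. Products of two disjoint transpositions lift to elements of order $4$, and products of four lift to involutions.
\item $L\cong\PSL_3(4)$ or $\Fi_{22}$, and $Z$ has exponent at most $4$. If $Z$ is elementary abelian, then involutions lift to involutions.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{alt}
If $L\cong\Alt(2p)$, then distinct involutions of $X$ have distinct fixed point sets, and an element of order $4$ has fewer fixed points than its square.
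\end{lemma}

\begin{proof}
If an involution $u$ fixes a letter, then $\Fix(u)$ consists of the partitions with $u$-invariant halves, and any two orbits of $u$ on letters are separated by such a partition. So the transpositions of $u$ are the pairs of letters which are never separated by members of $\Fix(u)$. If $u$ fixes no letter, then $\Fix(u)$ consists of the partitions whose halves $u$ exchanges. In this case every pair is sometimes separated, and the transpositions of $u$ are the pairs which are always separated. Hence $\Fix(u)$ determines $u$.

Let $g$ have order $4$ and a cycle $(a,b,c,d)$. Then $g^2$ fixes a letter, as $4$ does not divide $2p$. If $g$ fixes a letter, then $g$ moves each member of $\Fix(g^2)$ which separates $a$ from $b$. Otherwise $g$ has no invariant set of size $p$, and so moves each member of $\Fix(g^2)$ which has $a,b,c,d$ in one half. Such members exist as $p\ge5$.
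\end{proof}

The following lemma is the main tool in Section~\ref{secmax}.

\begin{lemma}\label{fours}
Suppose that the three involutions of a fours group $U\le X$ have the same fixed point set $\Gamma$. Then $\Gamma$ is empty, $L\cong\PSL_2(q)$ with $q\equiv3\pmod4$, and $U\le L$.
\end{lemma}

\begin{proof}
If $\Gamma$ is empty, then $L\cong\PSL_2(q)$ by Table~\ref{tab}. By Lemma~\ref{lie}(ii), $U\le\PGL_2(q)$. Thus $U\cap L\ne1$, and the same lemma gives the assertion.

Suppose that $\alpha\in\Gamma$. By Proposition~\ref{list}(iii) there is $\beta\in\Gamma\setminus\{\alpha\}$. Assume first that $X_\alpha$ has a normal Sylow $p$-subgroup $P$. Let $u,v\in U^\#$ and $x\in C_P(u)$. Then $\beta^x\in\Gamma$, so $\beta^{x^v}=\beta^{xv}=\beta^x$. As $P$ is semiregular on $\Delta\setminus\{\alpha\}$, we get $x^v=x$. Therefore $U$ centralizes $\langle C_P(u)\mid u\in U^\#\rangle=P$. This gives $U\le O_{p'}(X_\alpha)$, against Proposition~\ref{list}(ii).

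By Lemma~\ref{alt} we are left with $L\cong\Fi_{22}$. The six classes of involutions have different numbers of fixed points, so $U^\#$ lies in one of the classes $2A$, $2B$, $2C$ of $L$. The proper subgroup $L_\Gamma$ contains $C_L(u)$ for all $u\in U^\#$. We use \cite{Atlas}. In all three classes $Z(C_L(u))=\langle u\rangle$. For $2A$ and $2B$ the centralizer is maximal, so these classes are impossible. For $2C$ the centralizer has order $2^{16}3^3$. The only maximal subgroups with order divisible by this number are the centralizers just mentioned and the groups $M\cong2^{5+8}{:}(\Sym(3)\times\Alt(6))$. So $L_\Gamma\le M$ for some such $M$. Each $C_L(u)$ has index $10$ in $M$ and therefore contains $O_2(M)$. Hence $U\le Z(O_2(M))$. This group of order $2^5$ is generated by six $3$-transpositions with product $1$, and its elements of class $2C$ are the products of three of them. A product of two such elements is not in $2C$, which is a contradiction.
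\end{proof}

\begin{lemma}\label{l34facts}
Suppose that $L\cong\PSL_3(4)$ and $D\in\Syl_2(L)$.
\begin{enumerate}
\item $D$ has exactly two elementary abelian subgroups $F_1$, $F_2$ of order $16$, and no element of $F_1\setminus F_2$ commutes with an element of $F_2\setminus F_1$.
\item Every elementary abelian subgroup of $X$ of order $16$ lies in $L$.
\item If $u\in L$ is an involution and $\Gamma=\Fix(u)$, then $C_X(u)_{(\Gamma)}=\langle u\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is a calculation with unitriangular matrices. Field, graph and graph-field involutions have centralizers $\PSL_3(2)$, $\Alt(5)$ and $3^2{:}\Q_8$ in $L$. So an elementary abelian $2$-subgroup not contained in $L$ meets $L$ in a group of order at most $4$, and of order at most $2$ if its image in $X/L$ has order $4$. This gives (ii).

For (iii) we may take $D=C_L(u)$. Set $B=C_X(u)_{(\Gamma)}$. Then $D$ normalizes $B$, and $B\cap D$ embeds in $\Q_8$. As $[D,y]=Z(D)$ is a fours group for $y\in D\setminus Z(D)$, we have $B\cap D=\langle u\rangle$. Thus $B$ centralizes $D/Z(D)$. No element of $N_X(D)\setminus L$ does this, so $B=\langle u\rangle$.
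\end{proof}

\begin{lemma}\label{five}
If $L$ is $\M_{11}$, $\Sz(32)$, $\Tits$, $\McL$ or $\J_4$ and $u$ is a $2$-central involution of $L$, then $u\in[C_L(u),O^2(C_X(u))]$.
\end{lemma}

\begin{proof}
In $\McL$ the group $C_L(u)$ is perfect. In the other cases put $J=O_2(C_L(u))$. Then $u\in J'$, and $C_X(u)$ contains an element $x$, of order $3$, $5$, $5$ and $3$ respectively, with $C_J(x)$ cyclic. Since $J=[J,x]C_J(x)$, we have $J'\le[J,x]$.
\end{proof}

\section{Basic properties of groups with a strongly $p$-embedded subgroup}\label{secbasic}

Let $H$ be strongly $p$-embedded in $G$, and let $G$ act on the set $\Sigma$ of right cosets of $H$. For $Y\le G$, write $\Delta(Y)$ for the set of points which are fixed by some non-trivial $p$-subgroup of $Y$.

\begin{lemma}\label{basic}
Suppose that $Y\le G$ has order divisible by $p$.
\begin{enumerate}
\item Each non-trivial $p$-subgroup of $G$ fixes exactly one point, and the stabilizer of two points is a $p'$-group.
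\item $\Delta(Y)$ is an orbit of $Y$, and $|\Delta(Y)|\equiv1\pmod{|Y|_p}$.
\item If $m_p(Y)\ge2$ and $|\Delta(Y)|>1$, then the kernel of $Y$ on $\Delta(Y)$ is $O_{p'}(Y)$. The point stabilizers in $Y/O_{p'}(Y)$ are strongly $p$-embedded, and $F^*(Y/O_{p'}(Y))$ is non-abelian simple.
\end{enumerate}
\end{lemma}

\begin{proof}
As $H$ contains a Sylow $p$-subgroup of $G$, (i) restates the definition. Part (ii) follows from (i) and Sylow's Theorem. Part (iii) is contained in \cite[Lemmas 3.2 and 3.3]{PS}.
\end{proof}

\section{Involutions in $H$}\label{secinv}

Until the end of Section~\ref{secL2} we work under the following hypothesis.

\begin{hypothesis}\label{hyp}
$G$ and $H$ satisfy the hypotheses of Theorem~\ref{main}, and $F^*(G)$ is not a known simple group.
\end{hypothesis}

By Lemma~\ref{basic}, $G$ is faithful on $\Sigma$ and $F^*(G)$ is non-abelian simple. So none of the conditions in Theorem~\ref{rec} holds. Let $\I$ be the set of involutions of $G$ which fix a point, and for $t\in\I$ put
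$$C_t=C_G(t),\qquad\Delta_t=\Fix(t),\qquad K_t=O_{p'}(C_t),\qquad X_t=C_t/K_t.$$

\begin{lemma}\label{two}
If $t\in\I$, then $\Delta_t=\Delta(C_t)$ and $|\Delta_t|\ge10$. The group $X_t$ acts faithfully on $\Delta_t$ and satisfies the conclusion of Proposition~\ref{list}.
\end{lemma}

\begin{proof}
If $\alpha\in\Delta_t$, then $p$ divides $|C_{G_\alpha}(t)|$. Conversely, $t$ fixes the unique fixed point of any non-trivial $p$-subgroup of $C_t$. So $\Delta_t=\Delta(C_t)$. If $|\Delta_t|>1$, the other assertions follow from Lemma~\ref{basic}.

Suppose that $\Delta_t=\{\alpha\}$. An involution $s$ which commutes with $t$ fixes $\alpha$, and $t$ fixes exactly one point of $\Delta_s$. So $\Delta_s=\{\alpha\}$ by Proposition~\ref{list}(iii). Apply this with $s$ central in a Sylow $2$-subgroup of $G_\alpha$ containing $t$, and then apply it again starting from $s$. We find that each involution of $G_\alpha$ fixes only $\alpha$. Thus $G_\alpha$ is strongly $2$-embedded, contrary to Theorem~\ref{rec}(i).
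\end{proof}

Set $\ov L_t=F^*(X_t)$. The \emph{type} of $t$ is the row of Table~\ref{tab} containing $\ov L_t$. Let $L_t=O^{p'}(J)$, where $J$ is the preimage of $\ov L_t$ in $C_t$. Then $L_t$ is the smallest normal subgroup of $C_t$ which covers $\ov L_t$, and so is perfect. By Proposition~\ref{list}(i), $L_t$ contains every perfect subgroup of $C_t$ which is generated by $p$-elements, and $L_t=O^{p'}(C_t)$ unless $t$ has type $\Ree(3)'$ or $\Sz(32)$. Bars denote images in $X_t$, unless another involution is specified.

We say that $t$ has \emph{component type} if $[K_t,L_t]\le O(K_t)$.

\begin{lemma}\label{crit}
If $t\in\I$ and a non-trivial $p$-element of $C_t$ centralizes some $W\in\Syl_2(K_t)$, then $t$ has component type.
\end{lemma}

\begin{proof}
By the Frattini Argument, $N_{C_t}(W)$ covers $X_t$. So the image of $C_{C_t}(W)$ is a non-trivial normal subgroup of $X_t$ and contains $\ov L_t$. By Theorem~\ref{glau}(ii), the last term of the derived series of $C_{C_t}(W)$ centralizes $K_t/O(K_t)$. Hence the centralizer of $K_t/O(K_t)$ in $C_t$ covers $\ov L_t$, and so contains $L_t$.
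\end{proof}

\begin{lemma}\label{comp}
Suppose that $t\in\I$ has component type.
\begin{enumerate}
\item $L_t/O(L_t)$ is quasisimple, and its centre is the $2$-group $(L_t\cap K_t)/O(L_t)$.
\item If $S\in\Syl_2(C_t)$, then $[S\cap K_t,S\cap L_t]=1$. If $W$ is a $2$-subgroup of $K_t$, then $C_{L_t}(W)$ covers $L_t/O(L_t)$.
\item If $s\in C_t$ is an involution, then $C_{L_t}(s)$ covers both $C_{L_t/O(L_t)}(s)$ and $O^2(C_{\ov L_t}(\ov s))$.
\item If $s\in K_t$ is an involution, then every $2$-element of $C_{L_t}(s)$ lies in $L_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $(L_t\cap K_t)O(K_t)/O(K_t)$ is central in $K_t/O(K_t)$ and so is a $2$-group. This gives (i). Parts (ii) and (iii) follow from coprime action on $O(L_t)$ and the fact that an element of odd order in $\ov L_t$ has a unique lift of odd order to $L_t/O(L_t)$.

For (iv), note that $s\in\I$, and use (ii) to choose $Y\le C_{L_t}(s)$ minimal subject to covering $L_t/O(L_t)$. Then $Y$ is perfect and generated by $p$-elements, so $Y\le L_s$. Thus $L_s\cap C_{L_t}(s)$ is normal and of odd index in $C_{L_t}(s)$.
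\end{proof}

We call $t\in\I$ \emph{maximal} if $\Delta_t$ is not properly contained in $\Delta_s$ for any $s\in\I$.

\begin{lemma}\label{pair}
If $t\in\I$ is not maximal, then there are commuting $y,s\in\I$ with $\Delta_t=\Delta_y\subsetneq\Delta_s$. In particular, $|\Delta_t|$ is the number of fixed points of an involution of $X_s$.
\end{lemma}

\begin{proof}
A Sylow $2$-subgroup $W$ of $G_{(\Delta_t)}$ containing $t$ also contains an involution $w$ with $\Delta_w\supsetneq\Delta_t$. Let $z\in Z(W)$ be an involution. Take $(y,s)=(z,w)$ if $\Delta_z=\Delta_t$, and $(y,s)=(t,z)$ otherwise.
\end{proof}

\section{Centralizers of maximal involutions}\label{secmax}

This section is devoted to the following theorem.

\begin{theorem}\label{cyclic}
If $t\in\I$ is maximal, then $K_t$ has cyclic Sylow $2$-subgroups, $t$ has component type, and every $2$-element of $O^2(C_t)$ lies in $L_t$.
\end{theorem}

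Let $\Delta$ be the fixed point set of a maximal involution, and put $K=G_{(\Delta)}$ and $N=G_\Delta$. Each involution $s\in K$ has $\Delta_s=\Delta$. Hence $C_s\le N$, $K_s=C_K(s)$, and $K\cap K^g$ has odd order whenever $g\notin N$. Let $\D$ be the set of involutions which lie in conjugates of $K$.

\begin{lemma}\label{tight}
Suppose that $g\notin N$ and that $t\in K$ and $r\in K^g$ are commuting involutions. Let $R$ and $R_1$ be the intersections with $K$ and $K^g$ of a Sylow $2$-subgroup of $N\cap N^g$ containing $t$ and $r$. Let $T\ge R$ be an $R_1$-invariant Sylow $2$-subgroup of $K$. Then $RR_1=R\times R_1$, and $C_T(y)=R$ for all $y\in R_1^\#$. Moreover, either
\begin{enumerate}
\item $R=T$ and $R_1\in\Syl_2(K^g)$; or
\item $R$ and $R_1$ are isomorphic abelian groups, and some $x\in T$ normalizes $RR_1$ and satisfies $R_1^x\cap R=R_1^x\cap R_1=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
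The groups $R$ and $R_1$ normalize each other and meet trivially. As $R\in\Syl_2(K\cap N^g)$, we have $T\cap N^g=R$. Since $C_G(y)\le N^g$ for $y\in R_1^\#$, the first assertion follows.

Suppose that $R<T$. Then $RR_1<TR_1$, so some $x\in T\setminus R$ normalizes $RR_1$. The groups $K$, $K^g$ and $K^{gx}$ are distinct, so $R_1^x$ meets $R$ and $R_1$ trivially. Thus $R_1^x$ projects injectively into $R$ and bijectively onto $R_1$. It is also normal in $RR_1$, so it centralizes $R_1$. Therefore $R_1$ is abelian and embeds in $R$. In particular $R_1\notin\Syl_2(K^g)$. The lemma follows by symmetry between $K$ and $K^g$.
\end{proof}

\begin{lemma}\label{rankone}
In Lemma~\ref{tight}, $R_1$ contains no fours group.
\end{lemma}

\begin{proof}
Suppose that $U\le R_1$ is a fours group. Since $1\ne C_{Z(T)}(R_1)\le R$, we may replace $t$ by an involution in $R\cap Z(T)$. Then $T\in\Syl_2(K_t)$. The group $R_1\le C_t$ acts faithfully on $\Delta$, and each of its involutions has fixed point set $\Delta\cap\Delta^g$ there. By Lemma~\ref{fours}, $\Delta\cap\Delta^g=\emptyset$ and $\ov U\le\ov L_t\cong\PSL_2(q)$ with $q\equiv3\pmod4$. So $q=p^a$ with $a\ge3$ odd. Hence $X_t$ has dihedral Sylow $2$-subgroups and $R_1$ is dihedral. By Lemma~\ref{tight}, either $T$ is dihedral or $|C_T(u)|=4$ for $u\in U^\#$.

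Let $M=N_{C_t}(T)$. The chief factors of $M$ inside $T$ have order at most $16$. This is clear if $T$ is dihedral, and otherwise it holds because $u$ centralizes at most four elements of each factor. Now $M$ covers $X_t$, and $\ov L_t$ is not a section of $\GL_4(2)$ as $p^3$ does not divide $|\GL_4(2)|$. So some non-trivial $p$-element of $M$ centralizes all these factors, and therefore centralizes $T$. By Lemma~\ref{crit}, $t$ has component type.

By Lemma~\ref{comp}(iii), $C_{L_t}(u)\le N\cap N^g$ covers $O^2(C_{\ov L_t}(\ov u))$ for each $u\in U^\#$. These are three distinct cyclic groups, of odd order at least $(p^a+1)/(p+1)\ge7$. The $p'$-subgroups of $\PSL_2(q)$ are cyclic, dihedral, $\Alt(4)$, $\Sym(4)$ or $\Alt(5)$ \cite[II.8.27]{Huppert}, and none of them contains three such groups. So $N\cap N^g$ contains an element of order $p$. As $|\Delta|\equiv1\pmod p$, this element fixes a point of $\Delta$ and a point of $\Delta^g$, contrary to Lemma~\ref{basic}(i).
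\end{proof}

\begin{lemma}\label{m2}
$K$ has $2$-rank $1$.
\end{lemma}

\begin{proof}
Suppose not. By Theorem~\ref{rec}(ii), two commuting members of $\D$ have different fixed point sets. So there are $t$ and $r$ as in Lemma~\ref{tight}. For any such pair, Lemma~\ref{rankone} shows that case (ii) of Lemma~\ref{tight} holds with $R$ and $R_1$ cyclic. Then $r^x=tr$, and by symmetry $t$ is conjugate to $tr$. This proves the following statement.
\begin{itemize}
\item[$(*)$] The product of two distinct commuting members of $\D$ is in $\D$. If $r\in\D\setminus K$ commutes with an involution $t\in K$, then $r\in t^G$ and $C_K(r)$ has cyclic Sylow $2$-subgroups.
\end{itemize}

Fix $t$, $r$ and $T$. As $C_{Z(T)}(r)\ne1$, we have $t\in Z(T)$. If $|R|=2$, then $T$ is dihedral by Lemma~\ref{2groups}(i) applied to $T\langle r\rangle$. If $|R|>2$, then $r$ is a square in $R_1$ and would centralize any $R_1$-invariant fours subgroup of $T$. So there is no such subgroup, and $T$ is dihedral or semidihedral by Lemma~\ref{2groups}(ii). In both cases $\Aut(T)$ is soluble and $Z(T)$ is elementary abelian. Hence $C_G(T)$ covers $\ov L_t$, and $t$ has component type. Put $Y=C_{L_t}(T)$. Then $r$ normalizes $Y$, $Y$ covers $L_t/O(L_t)$, and the $2$-elements of $Y\cap K$ lie in $Z(T)$.

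By Theorem~\ref{glau}(i), there is $y\in Y$ such that $\ov r\,\ov r^{\,y}$ is an involution. If $t$ has type $\Alt(2p)$ and $\ov r$ is not a transposition, we can choose $y$ so that this involution is a product of four disjoint transpositions. Indeed, if $\ov r$ has at least four transpositions, replace $(1,2)(3,4)(5,6)(7,8)$ by $(1,3)(2,4)(5,7)(6,8)$. If it has two or three, move two of them to fixed letters.

Let $c\in Y$ be the $2$-part of $rr^y$. Then $r$ inverts $c$, $rc$ is conjugate to $r^y$, $\ov c=\ov r\,\ov r^{\,y}$ and $c^2\in Z(T)$. If $c^2=1$, then $c=r\cdot rc$ lies in $\D\setminus K$ and centralizes $T$, which contradicts $(*)$. So $c^2$ is an involution in $C_T(r)$, that is, $c^2=t$. Thus $t\in L_t$, and $\ov c$ lifts to an element of order $4$ in $L_t/O(L_t)$. The centre of this group is elementary abelian. By Lemma~\ref{covers}, either $L_t/O(L_t)\cong\SL_2(q)$, or $t$ has type $\Alt(2p)$ and $\ov r$ is a transposition. The former is excluded by Theorem~\ref{rec}(iii).

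In the latter case, $C_{L_t}(r)$ covers the quasisimple preimage of $\Alt(2p-2)$ in $L_t/O(L_t)$, and so $t\in O^{p'}(C_{L_t}(r))$. Since $r\in t^G$, it follows that $t\in O^{p'}(C_r)=L_r$. By Lemma~\ref{comp}(ii), $t$ centralizes a Sylow $2$-subgroup of $K_r$, and this is isomorphic to $T$. This contradicts $(*)$ with the roles of $t$ and $r$ exchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cyclic}]
By Lemma~\ref{m2} and Theorem~\ref{rec}(iii), a Sylow $2$-subgroup $T$ of $K_t$ is cyclic. So $K_t=O(K_t)T$, and $t$ has component type as $\Aut(T)$ is a $2$-group. The group $C_t/O(K_t)L_t$ has a cyclic normal $2$-subgroup with quotient $X_t/\ov L_t$. By Proposition~\ref{list}(i) it has a normal $2$-complement. Hence so does $C_t/L_t$, which gives the last assertion.
\end{proof}

\section{Centralizers of involutions with $\ov L_t\not\cong\PSL_2(q)$}\label{secnot}

Our aim in this section is the next theorem.

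\begin{theorem}\label{L2}
If $t\in\I$, then $t$ has component type, and $L_t/O(L_t)\cong\PSL_2(q)$ for some power $q$ of $p$.
\end{theorem}

We often use the following remark. If $t,z\in\I$ commute, then $\Delta_t\cap\Delta_z$ is both the set of fixed points of $z$ on $\Delta_t$ and the set of fixed points of $t$ on $\Delta_z$. Its size is therefore a degree if $t\in K_z$, and otherwise it appears in the last column of Table~\ref{tab}, in the row belonging to $z$.

\begin{lemma}\label{excmax}
Involutions of exceptional type are maximal.
\end{lemma}

\begin{proof}
By Lemma~\ref{pair} it suffices to see that, for a fixed prime, no exceptional degree is the number of fixed points of an involution. Each such degree is odd or divisible by $8$, so it is not of the form $p^k+1$ for $p\in\{3,5,11\}$. It differs from the entries in the last column of the exceptional rows, and for $p\ge5$ it exceeds the degree of $\Alt(2p)$.
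\end{proof}

\begin{lemma}\label{spor}
No member of $\I$ has type $\M_{11}$, $\Sz(32)$, $\Tits$, $\McL$ or $\J_4$.
\end{lemma}

\begin{proof}
Suppose that $t$ has one of these types. Then $t$ is maximal, and $L_t/O(L_t)$ is simple by Theorem~\ref{cyclic} and Lemma~\ref{covers}. Let $z\in L_t$ be an involution with $\ov z$ $2$-central in $\ov L_t$. Then $|\Delta_t\cap\Delta_z|$ is $7$, $256$, $256$, $336$ or $8257536$. For the prime in question this number is not a degree, and it is not the number of fixed points of an involution of any type other than these five. So $z$ has one of the five types. Hence $z$ is maximal and $z\notin L_z$.

On the other hand, the centralizer of the image of $z$ in $C_t/O(K_t)$ is the full preimage of $C_{X_t}(\ov z)$, and it is covered by $C_{C_t}(z)$. So Lemma~\ref{five} gives $z\in O^2(C_{C_t}(z))\le O^2(C_z)$. This contradicts Theorem~\ref{cyclic}.
\end{proof}

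\begin{lemma}\label{l34}
No member of $\I$ has type $\PSL_3(4)$.
\end{lemma}

\begin{proof}
Suppose that $t$ has this type, so that $t$ is maximal. Let $S\in\Syl_2(C_t)$, $T=S\cap K_t$ and $D=S\cap L_t$. Then $T$ is cyclic and $[T,D]=1$. Lemma~\ref{covers}(iii), applied modulo $\Phi(T\cap D)$, shows that $D\setminus T$ contains an involution. For any such involution $z$ we have $|\Delta_t\cap\Delta_z|=8$. By Table~\ref{tab}, $z$ has type $\PSL_3(4)$ and $t$ acts on $\Delta_z$ as an involution of $\ov L_z$. Thus $T$ acts faithfully on $\Delta_z$ and fixes all the fixed points of $t$. By Lemma~\ref{l34facts}(iii), $|T|=2$. This conclusion holds for every involution of type $\PSL_3(4)$.

Let $F_1$ and $F_2$ be the preimages in $TD$ of the two elementary abelian subgroups of order $16$ in $\ov D$. They are elementary abelian by Lemma~\ref{covers}(iii). Choose $a\in F_1\setminus F_2$ and $b\in F_2\setminus F_1$, and put $z=[a,b]$. Then $z\in F_1\cap F_2$, and $z\in D\setminus T$ by Lemma~\ref{l34facts}(i). So $z$ has type $\PSL_3(4)$ and $F_1F_2\cap K_z=\langle z\rangle$. The images of $F_1$ and $F_2$ in $X_z$ are thus distinct elementary abelian groups of order $16$ which generate a $2$-group. The images of $a$ and $b$ commute and lie outside their intersection. This contradicts Lemma~\ref{l34facts}(i) and (ii).
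\end{proof}

\begin{lemma}\label{fi}
No member of $\I$ has type $\Fi_{22}$.
\end{lemma}

\begin{proof}
Suppose that $t$ has this type, and let $\alpha\in\Delta_t$. Put $M=(C_t)_\alpha/O(K_t)$. As $t$ is maximal, $M$ is an extension of a cyclic $2$-group by $\Omega_8^+(2){:}\Sym(3)$ or $2\times\Omega_8^+(2){:}\Sym(3)$. The last term $M_0$ of its derived series is quasisimple with cyclic centre. Triality acts without fixed points on the Schur multiplier $2^2$ of $\Omega_8^+(2)$, so $M_0\cong\Omega_8^+(2)$. Hence $t$ has non-trivial image in $M/M_0$, whose Sylow $2$-subgroups are metabelian. We have shown, for every $t$ of type $\Fi_{22}$ and every $\alpha\in\Delta_t$, that
\begin{equation}\label{eq}
t\notin D''\quad\text{for all $2$-subgroups $D$ of $(C_t)_\alpha$.}
\end{equation}

Let $D\le(C_t)_\alpha$ map isomorphically onto a Sylow $2$-subgroup of $M_0$, and let $z$ be the involution in $Z(D)$. Then $\ov z$ is the highest root element of $\Omega_8^+(2)$. The highest root of $\mathrm D_4$ is a sum of two roots of heights $2$ and $3$, so $z\in D''$.

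Let $R\le D$ correspond to $O_2(C_{M_0}(z))\cong2^{1+8}_+$, and let $B$ be the pointwise stabilizer of $\Delta_t\cap\Delta_z$ in $X_t$. As $C_{M_0}(z)$ is irreducible on $R/\langle z\rangle$, the group $\ov R\cap B$ is $\langle\ov z\rangle$ or $\ov R$. Now $\ov R$ contains a fours group whose involutions are all conjugate to $\ov z$. If $\ov R\le B$, they would all have fixed point set $\Delta_t\cap\Delta_z$, against Lemma~\ref{fours}. Therefore $R\cap K_z=\langle z\rangle$, and $X_z$ has $2$-rank at least $8$. The groups of Lie type in Table~\ref{tab} and $\Sym(10)$ have smaller $2$-rank. So, by Lemma~\ref{spor}, $z$ has type $\Fi_{22}$. This contradicts \eqref{eq} for $z$.
\end{proof}

The exceptional types have now been removed. Next we deal with involutions which are not maximal.

\begin{lemma}\label{nonmax}
Let $t\in\I$, and suppose that every $s\in\I$ with $\Delta_s\supsetneq\Delta_t$ has Lie type. Then $t$ has component type. If $t$ is not maximal, then it has type $\PSL_2(q)$.
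\end{lemma}

\begin{proof}
We use downward induction on $|\Delta_t|$. By Theorem~\ref{cyclic} we may assume that $t$ is not maximal. Take $y$ and $s$ as in Lemma~\ref{pair}. By induction $s$ has component type. Since $|\Delta_y|\ge10$, Lemmas~\ref{lie}(i) and \ref{comp}(iii) show that $|\Delta_y|=q+1$ for some power $q$ of $p$, and that $C_{L_s}(y)$ contains an abelian subgroup $P$ of order $q$.

Put $E=G_{(\Delta_t)}$ and $V=\langle y,s\rangle\le E$. Then $E$ is a $p'$-group normalized by $P$, and the fixed point $\alpha$ of $P$ lies in $\Delta_t$. The image of $C_E(V)$ in $X_s$ is a $P$-invariant $p'$-subgroup of the $p$-closed group $(X_s)_\alpha$. So it is centralized by $P$, and
$$[C_E(V),P]=[C_E(V),P,P]\le[K_s,L_s]\le O(K_s).$$
By coprime action, $V$ lies in a $P$-invariant Sylow $2$-subgroup $W$ of $E$. Then $P$ centralizes $C_W(V)$, and so $[W,P]=1$ by Lemma~\ref{2groups}(iii).

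Choose $e\in E$ such that $W^e$ contains a Sylow $2$-subgroup of $K_t$. Then $P^e$ centralizes this subgroup, and in particular centralizes $t$. By Lemma~\ref{crit}, $t$ has component type. Furthermore $X_t$ has an abelian $p$-subgroup of order $|\Delta_t|-1$. In Table~\ref{tab} this only happens in the first row.
\end{proof}

\begin{lemma}\label{notalt}
No member of $\I$ has type $\Alt(2p)$.
\end{lemma}

\begin{proof}
Suppose that $t$ has this type. An involution with more fixed points than $t$ has Lie type, so $t$ is maximal by Lemma~\ref{nonmax}. By Lemma~\ref{covers} there is an involution $z\in L_t$ with $\ov z=(1,2)(3,4)(5,6)(7,8)$. Put $\Gamma=\Delta_t\cap\Delta_z$, $Y=C_{L_t}(z)$ and $m=2p-8$. Let
$$B=\langle(1,2)(3,4),\ (1,2)(5,6),\ (1,2)(7,8)\rangle,$$
and let $A\cong\Alt(4)$ permute the four transpositions of $\ov z$. Then $\ov z\in B=[B,A]$, and $B$ fixes $\Gamma$ pointwise. By Lemma~\ref{comp}(iii), $Y$ covers $BA\times\Alt(m)$.

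Suppose that $p\ge7$. We claim that $z$ has type $\Alt(2p)$. By considering a partition with one half made up of $1$, $2$ and $p-2$ fixed letters of $\ov z$, we see that $A\times\Alt(m)$ is faithful on $\Gamma$. If $t\in K_z$, then $\Delta_z=\Gamma$ and $X_z$ contains $\Alt(4)\times\Alt(m)$. Otherwise the image of $Y$ in $X_z$ centralizes the image of $t$. In either case an involution centralizer in $X_z$ has a section $\Alt(6)$. As no $\PSL_2(p^k)$ has such a section, Lemma~\ref{lie} shows that $z$ does not have Lie type. This proves the claim. In particular $\Delta_z\ne\Gamma$, so $t\notin K_z$.

Suppose that $p=5$. Then $\Gamma$ can be identified with the set of six pairs of transpositions of $\ov z$, and $C_{\ov L_t}(\ov z)$ induces $\Sym(4)\times2$ on it. So $Y$ induces a group of order $24$ or $48$ on $\Gamma$, and the order is $48$ if $t\notin L_t$. As $6$ is not a degree, again $t\notin K_z$. If $z$ has Lie type, then this type is $\PSL_2(25)$ or $\PSU_3(5)$. In that case $|X_z|_2\le32$, and $Y$ induces a subgroup of $\PGL_2(5)$ on $\Gamma$.

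Now assume that $t\in L_t$. By Lemma~\ref{covers}(ii), $Y$ has a subgroup $Q\cong\Q_8$ with centre $\langle t\rangle$ and $\ov Q\le B$. Then $Q$ acts faithfully on $\Delta_z$, and each of its non-trivial elements has fixed point set $\Gamma$ there. By Lemma~\ref{alt}, $z$ does not have type $\Alt(2p)$. So $p=5$ and $z$ has Lie type. But the image of $Y$ in $X_z$ has order divisible by $8\cdot24$, which contradicts $|X_z|_2\le32$.

Hence $t\notin L_t$, and this holds for every involution of type $\Alt(2p)$. As $48$ does not divide $|\PGL_2(5)|$, it follows that $z$ has type $\Alt(2p)$ also when $p=5$. So $z$ is maximal and $z\notin L_z$. However $L_t/O(L_t)\cong\Alt(2p)$ and $\ov z\in[B,A]$, so $z\in O^2(Y)\le O^2(C_z)$. This contradicts Theorem~\ref{cyclic}.
\end{proof}

All members of $\I$ now have Lie type. By Lemma~\ref{nonmax} they all have component type, and those of unitary or Ree type are maximal.

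\begin{lemma}\label{unitary}
If $t\in\I$, then $L_t/O(L_t)$ is simple, and $t$ does not have type $\PSU_3(q)$.
\end{lemma}

\begin{proof}
If $s\in\I$ and $s\in L_s$, then $L_s/O(L_s)\cong\SL_2(q)$ by Lemma~\ref{covers}, contrary to Theorem~\ref{rec}(iii). So $s\notin L_s$ for all $s\in\I$. An involution $s\in L_t\cap K_t$ would lie in $L_s$ by Lemma~\ref{comp}(iv). Hence $L_t/O(L_t)$ is simple.

Suppose that $t$ has type $\PSU_3(q)$, and let $z\in L_t$ be an involution. Then $z\in\I$, and $z\in O^{p'}(C_{L_t}(z))\le O^{p'}(C_z)$ by Lemmas~\ref{lie}(i) and \ref{comp}(iii). As $z\notin L_z$, the type of $z$ must be $\Ree(3)'$. Then $z$ is maximal and $z\in O^{p'}(C_z)\le O^2(C_z)$, which contradicts Theorem~\ref{cyclic}.
\end{proof}

\begin{lemma}\label{ree}
No member of $\I$ has type $\Ree(q)'$.
\end{lemma}

\begin{proof}
Suppose that $t$ has this type, and let $S\in\Syl_2(C_t)$. As $X_t/\ov L_t$ has odd order, $S=T\times D$, where $T=S\cap K_t$ is cyclic and $D=S\cap L_t$ is elementary abelian of order $8$. Put $M=N_G(S)$. By Theorem~\ref{glau}(i), $S$ contains a conjugate $r\ne t$ of $t$. As $S\in\Syl_2(C_r)$, we have $r\in t^M$. So $t$ is not the only involution which is a square in $S$, and therefore $|T|=2$. Thus $|C_t|_2=16$ for every involution of Ree type.

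The group $N_{L_t}(D)$ has orbits $\{t\}$, $D^\#$ and $tD^\#$ on $S^\#$. So $|t^M|$ is $8$ or $15$. If it is $15$, then $S\in\Syl_2(G)$, contrary to Theorem~\ref{rec}(iv). So $M$ has orbits of lengths $8$ and $7$. The product of the elements of $tD^\#$ is $t$, so $tD^\#$ is not $M$-invariant. Hence the orbits are $tD$ and $D^\#$.

Let $z\in D^\#$. Then $z\in\I$, and $C_M(z)$ has index $7$ in $M$ and so is transitive on $tD$. Thus $|C_z|_2>16$, and $z$ has type $\PSL_2$. If $t\in K_z$, then $tD\subseteq K_z$, and $D$ fixes the points of $\Delta_t\cap\Delta_z$. This is impossible, as the point stabilizers in $\ov L_t$ have Sylow $2$-subgroups of order $2$. So $t$ induces an involution of $X_z$ with $q+1>2$ fixed points. By Lemmas~\ref{lie}(ii), \ref{comp}(iii) and \ref{unitary}, $C_{L_z}(t)$ has a quotient $\PGL_2(q)$. But $C_t$ has abelian Sylow $2$-subgroups, which is a contradiction.
\end{proof}

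\begin{proof}[Proof of Theorem~\ref{L2}]
Combine Lemmas~\ref{spor}--\ref{ree}.
\end{proof}

\section{Centralizers of involutions with $\ov L_t\cong\PSL_2(q)$}\label{secL2}

We keep Hypothesis~\ref{hyp}, so that Theorem~\ref{L2} describes all members of $\I$.

\begin{lemma}\label{central}
No $2$-central involution of $G$ lies in $\I$.
\end{lemma}

\begin{proof}
Suppose otherwise. Let $U\in\Syl_2(G)$, and choose $y\in Z(U)\cap\I$ with $|\Delta_y|$ as large as possible. If $y$ is maximal, then $U$ is an extension of a cyclic group by a $2$-subgroup of $\PGammaL_2(q)$. The Sylow $2$-subgroups of $\PGammaL_2(q)$ are dihedral-by-cyclic. So $U$ has sectional rank at most $4$, contrary to Theorem~\ref{rec}(iv). Hence $y$ is not maximal.

Since $U$ normalizes $G_{(\Delta_y)}$, it contains a Sylow $2$-subgroup of this group. So there is an involution $t\in U$ with $\Delta_t\supsetneq\Delta_y$, and then $t\in K_y$. Write $\ov L_t=\PSL_2(q)$. As $\ov y$ has $|\Delta_y|>2$ fixed points, $\ov y\notin\PGL_2(q)$ and $|\Delta_y|=\sqrt q+1$.

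Let $z$ be an involution in $Z(U)\cap L_y$. By Theorem~\ref{L2}, $z\notin K_y$, and by Lemma~\ref{comp}(iv), $z\in L_t$. So $\ov{yz}$ is also an involution outside $\PGL_2(q)$, and $yz$ fixes $|\Delta_y|$ points of $\Delta_t$. Now $yz\in Z(U)\cap\I$, so the choice of $y$ gives $\Delta_{yz}\subseteq\Delta_t$ and $|\Delta_{yz}|=|\Delta_y|$. Also $\Delta_{yz}\ne\Delta_y$, as $z\notin K_y$. The pointwise stabilizer of $\Delta_y\cup\Delta_{yz}$ in $U$ is normal in $U$ and contains $t$. It therefore contains an involution of $Z(U)$. This involution has more fixed points than $y$, which is a contradiction.
\end{proof}

\begin{lemma}\label{final}
Hypothesis~\ref{hyp} is not satisfied by any group.
\end{lemma}

\begin{proof}
As $|H|$ is even, there is a maximal $t\in\I$. Write $\ov L_t=\PSL_2(q)$. Let $S\in\Syl_2(C_t)$, $S\le U\in\Syl_2(G)$, $T=S\cap K_t$ and $D=S\cap L_t$. Then $T$ is cyclic, $D$ is dihedral and $TD=T\times D$.

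Let $y\in Z(U)$ be an involution. Then $y\in S$, and $\ov y$ has no fixed points by Lemma~\ref{central}. So $\ov y\in\PGL_2(q)$. As $\ov y$ centralizes $\ov D$, it lies in $\ov L_t$. By Lemma~\ref{lie}(ii), $q\equiv3\pmod4$. Thus $q$ is not a square and $\ov S$ is dihedral.

By Lemma~\ref{central}, $S<U$. Choose $g\in N_U(S)\setminus S$. Then $t^g\ne t$, so $T^g$ embeds in $\ov S$. If $|T|\ge4$, then the centralizer of $\ov{T^g}$ in $\ov S$ is cyclic, and $C_S(T^g)$ is metacyclic. But $C_S(T^g)$ contains $(T\times D)^g$, which has $2$-rank $3$. Hence $T=\langle t\rangle$.

Let $V\le D$ be a fours group and put $A=T\times V$. Then $C_G(A)\le C_t$, and $\ov V$ is a Sylow $2$-subgroup of $C_{X_t}(\ov V)$. So $A\in\Syl_2(C_G(A))$. Theorem~\ref{rec}(v) now shows that $F^*(G)$ is known, which is the final contradiction.
\end{proof}

\section{Proofs of the Main Theorems}\label{last}

\begin{proof}[Proof of Theorem~\ref{main}]
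By Lemmas~\ref{basic} and \ref{final}, $L=F^*(G)$ is a known simple group. So the action of $G$ on $\Sigma$ is described by Proposition~\ref{list}.

Suppose that $L=\PSL_2(q)$. Then $H$ contains an involution of $\PGL_2(q)$. Indeed, if $q\equiv1\pmod4$, then $|H\cap L|$ is even. If $q\equiv3\pmod4$, then every involution of $G$ lies in $\PGL_2(q)$, and $|H|$ is even by assumption. The centralizer of this involution is a $p'$-group, contrary to hypothesis (i).

In the other rows of Table~\ref{tab}, every involution of $L$ fixes a point. If $L$ is $\PSU_3(p)$, $\Ree(3)'$, $\Alt(2p)$ or exceptional, then the centralizer in $G$ of an involution of $L$ has $p$-rank at most $1$. So these groups do not occur. The remaining groups are those in the statement, and Proposition~\ref{list} gives the assertions about $|G:L|$ and $H$.

Conversely, for these groups the normalizer $H$ of a Sylow $p$-subgroup is strongly $p$-embedded and has even order. By Lemma~\ref{lie}(i), each involution $t\in H$ fixes $q+1$ points, where $q$ is $p^n$ or $3^{2n-1}$, and $C_H(t)$ contains an elementary abelian subgroup of order $q$. So hypothesis (i) holds, and (ii) is clear.
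\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Suppose that $|H|$ is even and that no involution of $H$ has a centralizer with cyclic Sylow $p$-subgroups. As $p$ is odd and $C_H(t)$ contains a Sylow $p$-subgroup of $C_G(t)$ whenever $p$ divides $|C_H(t)|$, we have either $m_p(C_H(t))\ge2$ or $p\nmid|C_H(t)|$ for each involution $t\in H$. Here we read ``centralizer'' in the corollary as the centralizer in $H$, so the second case is excluded by our supposition. Thus hypothesis (i) of Theorem~\ref{main} holds.

If $t\in H$ is an involution with $C_G(t)\not\le H$, then, by Lemma~\ref{basic}, $C_G(t)/O_{p'}(C_G(t))$ has $p$-rank at least $2$ and has a strongly $p$-embedded subgroup. It is smaller than $G$, so its socle is known. Now Theorem~\ref{main} shows that $F^*(G)$ is known, which is a contradiction.
\end{proof}

\end{document}
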